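\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\A}{\mathscr A}
\newcommand{\vf}{\varphi}
\newcommand{\ep}{\varepsilon}
\newcommand{\ro}{\varrho}
\newcommand{\Om}{\Omega}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\Li}{\Lambda_\infty}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\spn}{span}

\title{Criteria for the $L^p$-quasi-dissipativity of degenerate second order operators and of the complex oblique derivative}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

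{\small {\bf Abstract} We study second order operators $E$ with smooth complex coefficients, built from real vector fields and containing arbitrary lower order terms. Neither ellipticity nor a bracket condition is assumed. When the principal part has constant rank, or is a sum of squares, we find an algebraic condition which is necessary and sufficient for $E-\ep\sqrt{-\Delta}$ to be locally $L^p$-quasi-dissipative for all $\ep>0$. For these operators this extends Melin's theorem from $p=2$ to $1<p<\infty$. Under a rank condition on the commutators, G\aa rding's inequality holds in $L^p$ exactly when $E$ can be written with a $p$-elliptic matrix. We also characterize the functional quasi-dissipativity of the complex oblique derivative in smooth domains, and its dissipativity in a half-space when the coefficients are constant.}

\section{Introduction}

\subsection{Historical background}

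Let $1<p<\infty$. A linear operator $E$ acting on complex valued functions is called $L^p$-quasi-dissipative when
\begin{equation}\label{eq:quasi}
\Re\int\la Eu,u\ra|u|^{p-2}dx\le\omega\int|u|^pdx
\end{equation}
with a constant $\omega$ independent of $u$, and $L^p$-dissipative when one can take $\omega=0$. Cialdea and Maz'ya \cite{CM05} studied the problem of recognizing these properties from the coefficients of
\begin{equation}\label{eq:general}
Eu=\dive(\A\nabla u)+b\cdot\nabla u+au .
\end{equation}
They found the necessary condition
\begin{equation}\label{eq:CM}
|p-2|\,|\la\Im\A\,\xi,\xi\ra|\le2\sqrt{p-1}\,\la\Re\A\,\xi,\xi\ra,\qquad\xi\in\R^N,
\end{equation}
and proved that it is sufficient if $\Im\A$ is symmetric and $b=0$, $a=0$. Without the symmetry, they obtained the sufficient condition
\begin{equation}\label{eq:pell}
\frac4{pp'}\la\Re\A\,\xi,\xi\ra+\la\Re\A\,\eta,\eta\ra
+2\Big\la\Big(\frac1p\Im\A+\frac1{p'}\Im\A^*\Big)\xi,\eta\Big\ra\ge0
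\end{equation}
for all real $\xi,\eta$, which is not necessary. Its strict version, known as $p$-ellipticity, is the basic hypothesis in the work of Carbonaro and Dragi\v cevi\'c \cite{CD}, Dindo\v s and Pipher \cite{DP} and Egert \cite{Eg}.

For operators with lower order terms, \cite{CM05} contains criteria in two cases (see also \cite{CMb,CMs}). In the first the coefficients are constant. In the second they are smooth and $E$ is strongly elliptic; then the lower order terms do not affect \eqref{eq:quasi}, and the answer is \eqref{eq:CM}.

Without ellipticity the first order terms matter even for $p=2$. The operator $\sum_{j=1}^{2n}Z_j^2-i\alpha T$ of Folland and Stein \cite{FS} on the Heisenberg group, with $\alpha$ real, is $L^2$-quasi-dissipative only for $|\alpha|\le n$. The general $L^2$ result is due to Melin \cite{Me}. For a second order operator he showed that the local estimates
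\begin{equation}\label{eq:melin}
\Re(Eu,u)\le\ep\|u\|^2_{H^{1/2}}+\omega_\ep\|u\|_{L^2}^2,\qquad\ep>0,
\end{equation}
are equivalent to a pointwise condition on the principal and subprincipal symbols. Rothschild and Stein \cite{RS} treated sums of squares perturbed by imaginary commutators, using the duality between the operator norm and the trace norm. Maz'ya and Verbitsky \cite{MV} studied the case $p=2$ for distributional coefficients. Melin's proof decomposes $u$ in phase space, which is not possible in the nonlinear expression \eqref{eq:quasi}. We know of no earlier analogue of his theorem for $p\ne2$.

A second question concerns the complex oblique derivative
\begin{equation}\label{eq:odp}
\lambda\cdot\nabla U=\partial_nU+\sum_{j=1}^{n-1}a_j\partial_jU ,
\end{equation}
viewed as an operator on the boundary values of functions $U$ harmonic in a half-space. In \cite{CM19} its $L^p$-dissipativity is characterized for real $a_j$. For complex $a_j$ the necessary conditions and the sufficient conditions found there do not coincide; see also \cite[Section 11]{CMs}.

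\subsection{Almost quasi-dissipativity}

Inequality \eqref{eq:melin} suggests the following definition. We call $E$ \emph{almost $L^p$-quasi-dissipative} in an open set $\Om\subset\R^N$ if for each compact $K\subset\Om$ and each $\ep>0$ there is $\omega$ such that
\begin{equation}\label{eq:almost}
\Re\int\la Eu-\ep\sqrt{-\Delta}\,u,u\ra|u|^{p-2}dx\le\omega\int|u|^pdx,\qquad u\in C_0^\infty(K).
\end{equation}
For $p=2$ this is \eqref{eq:melin}. The added operator has order one and an arbitrarily small coefficient, so it does not hide the term $b\cdot\nabla$. It can be dropped in the situations of Corollaries \ref{co:garding} and \ref{co:group}, but not always (Example \ref{ex:loss}).

Following \cite{CM20}, we speak of functional, or $L^\Phi$-, (quasi-)dissipativity when $|u|^{p-2}$ and $|u|^p$ in \eqref{eq:quasi} are replaced by $\vf(|u|)$ and $\vf(|u|)|u|^2$. The function $\vf$ enters our results through the number
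$$
\Li=\sup_{s>0}\frac{|s\vf'(s)|}{s\vf'(s)+2\vf(s)},
$$
which equals $|1-2/p|$ for $\vf(s)=s^{p-2}$.

\subsection{The main results}

Let $Z_1,\dots,Z_r$ be smooth real vector fields in $\Om$ and let
\begin{equation}\label{eq:E}
Eu=\sum_{j,k=1}^r(\delta_{jk}+is_{jk})Z_jZ_ku+b\cdot\nabla u+au ,
\end{equation}
where $S=\{s_{jk}\}$ is real and symmetric, $b$ and $a$ are complex, and all coefficients are smooth. Any matrix with positive definite real part can be brought to the form $I+iS$ by changing the $Z_j$ and $b$. We make one structural assumption.
\begin{itemize}
\item[(H)] At each point where $Z_1,\dots,Z_r$ are linearly dependent, $S$ is a multiple of the identity, and $S=0$ where all the $Z_j$ vanish.
\end{itemize}
This covers all sums of squares, with any kind of degeneration. Locally, and for $p\neq2$, it also covers all smooth operators \eqref{eq:general} which satisfy the necessary condition \eqref{eq:CM} and for which the form $\la\Re\A\,\xi,\xi\ra$ has constant rank (Remark \ref{re:rank}).

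We prove in Theorem \ref{th:main} that $E$ is almost $L^p$-quasi-dissipative if and only if at every point there is a real antisymmetric matrix $J$ such that
\begin{gather}
\Im b-\frac12\sum_{j,k}J_{jk}[Z_j,Z_k]\in\spn(Z_1,\dots,Z_r),\label{eq:J1}\\
\Big\|\Big(1-\frac2p\Big)S+J\Big\|\le\frac{2\sqrt{p-1}}p .\label{eq:J2}
\end{gather}
Inequality \eqref{eq:J2} is precisely \eqref{eq:pell} for the matrix $I+i(S+J)$. Thus the sufficient condition of Cialdea and Maz'ya becomes necessary once the imaginary drift has been moved into the matrix in the best possible way. Corollary \ref{co:garding} gives the corresponding statement for $p$-ellipticity.

For $S=0$ the criterion reads
\begin{equation}\label{eq:levi}
|\Im b(x)\cdot\xi|\le\frac{\sqrt{p-1}}p\,\big\|\{[Z_j,Z_k](x)\cdot\xi\}\big\|_1
\quad\text{if all }Z_j(x)\cdot\xi=0,
\end{equation}
where $\|\cdot\|_1$ is the trace norm. This is Melin's condition with the positive trace multiplied by $2\sqrt{p-1}/p$.

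The proof depends on our second result, Theorem \ref{th:oblique}. Let $\lambda$ be a smooth complex vector field on the boundary of a half-space or of a bounded smooth domain, with inner normal component $\lambda_\nu$ and tangential part $\lambda'$. Then $\lambda\cdot\nabla$ is $L^\Phi$-quasi-dissipative if and only if
\begin{equation}\label{eq:obl}
\big(|\Im\lambda'|^2+\Li^2|\lambda_\nu|^2\big)^{1/2}\le\Re\lambda_\nu
\end{equation}
everywhere. Equality is allowed, and so are points where $\lambda_\nu=0$. For constant $\lambda$ in a half-space, \eqref{eq:obl} characterizes dissipativity. In particular \eqref{eq:odp} with constant $a=(a_j)$ is $L^p$-dissipative exactly when $|\Im a|\le2\sqrt{p-1}/p$.

We do not obtain a criterion when (H) fails, for general principal parts of variable rank, or for coefficients which are only bounded. For variable $\lambda$ we do not decide when $\omega=0$ is admissible.

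Several tools are borrowed. Lemma \ref{le:id} is a form of the basic identity of \cite{CM05,CM20}, and the use of the trace norm follows \cite{RS}. Perturbations of constants and complex Gaussians are familiar test functions in complex hypercontractivity (Weissler \cite{We}, Epperson \cite{Ep}, Lieb \cite{Li}). Formula \eqref{eq:green} is a version of the classical Hardy--Stein identity.

\subsection{Structure of the paper}

Section \ref{sec:prelim} fixes the notation. Section \ref{sec:phi} describes the admissible functions $\vf$ and contains an estimate for harmonic functions. The linear algebra is collected in Section \ref{sec:mat}. The oblique derivative is treated in Section \ref{sec:obl}. The criterion for $E$ is proved in Section \ref{sec:main}, which closes with corollaries and examples.

\section{Preliminaries and notations}\label{sec:prelim}

Smooth means $C^\infty$, and $C_0^\infty(K)$ consists of the smooth complex functions supported in $K$. We write $\la z,w\ra=\sum z_j\overline{w_j}$ and $z\cdot w=\sum z_jw_j$. Vector fields are identified with first order operators, and $Zu=(Z_1u,\dots,Z_ru)$. Integrands containing $\vf(|u|)$ or $|u|^{p-2}$ are set equal to zero where $u=0$.

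For real matrices, $M^t$ is the transpose, $\|M\|$ the operator norm and $\|M\|_1$ the sum of the singular values. These norms are dual with respect to the pairing $M:G=\sum M_{jk}G_{jk}$. Throughout,
$$
\gamma=1-\frac2p,\qquad\mu=\sqrt{1-\gamma^2}=\frac{2\sqrt{p-1}}p,\qquad\beta=\Im b .
$$

Given $x\in\Om$, let $\Theta_x$ be the space of real smooth functions $\theta$ with $Z\theta(x)=0$. Let $V$ and $H$ be the $r\times N$ matrices with rows $Z_j(x)$ and $\nabla(Z_j\theta)(x)$, respectively. We put
\begin{equation}\label{eq:G}
G_\theta=\{Z_jZ_k\theta(x)\}_{j,k=1}^r=VH^t .
\end{equation}

\section{The function $\vf$ and related functions}\label{sec:phi}

\subsection{The functions $\Lambda$ and $\vf_\eta$}\label{subsec:reg}

We assume that $\vf\in C^1((0,\infty))$ is positive, that $(s\vf(s))'>0$, and that $s\vf(s)\to0$ as $s\to0^+$. All the functions considered in \cite{CM20} have these properties. Define
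$$
F(z)=\vf(|z|)z,\quad\Phi(s)=\int_0^s\sigma\vf(\sigma)\,d\sigma,\quad
h(s)=\frac{s\vf'(s)}{\vf(s)},\quad\Lambda=-\frac h{2+h}.
$$
Then $F$ is continuous on $\C$, $h>-1$, $\Li=\sup|\Lambda|\le1$ and $\Phi(s)\le s^2\vf(s)$. For $\vf(s)=s^{p-2}$ we have $\Lambda=-\gamma$.

We call $\vf$ \emph{regular} if it extends to a positive $C^1$ function on $[0,\infty)$. In this case $F$ is $C^1$ on $\C=\R^2$ and is the gradient of $\Phi(|z|)$.

For $0<\eta<1$ the function $\vf_\eta(s)=\vf(\sigma)$, $\sigma=\sqrt{s^2+\eta^2}$, is regular. Its function $h$ equals $s^2\sigma^{-2}h(\sigma)$, so its constant $\Li$ does not exceed that of $\vf$. The functions $\vf_\eta(|z|)z$ are bounded by $\sigma\vf(\sigma)$ and tend to $F(z)$ as $\eta\to0$. By dominated convergence, a quasi-dissipativity inequality for smooth compactly supported functions holds for $\vf$ if it holds for all $\vf_\eta$ with the same $\omega$.

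\subsection{A pointwise identity}

For $u\in C^1$ define, on the set where $u\ne0$,
$$
\ro=\sqrt{\vf(|u|)}\,|u|,\qquad X=Z\ro,\qquad Y=\sqrt{\vf(|u|)}\,|u|^{-1}\Im(\overline u\,Zu).
$$
Since $\nabla u=0$ almost everywhere on the zero set of $u$, that set does not contribute to the integrals below. The argument $|u|$ of $\vf,h,\Lambda,\Phi$ will often be omitted.

\begin{lemma}\label{le:id}
Let $\A$ be a complex $r\times r$ matrix. Let $P$ be the symmetric part of $\Re\A$, and let $S$ and $J$ be the symmetric and antisymmetric parts of $\Im\A$. Where $u\neq0$ we have
\begin{equation}\label{eq:id}
\Re\la\A Zu,ZF(u)\ra=(1-\Lambda^2)\la PX,X\ra+\la PY,Y\ra+2\la(\Lambda S+J)X,Y\ra .
\end{equation}
If $P=\alpha I$, $\alpha\ge0$, and
\begin{equation}\label{eq:cone}
\|tS+J\|\le\alpha\sqrt{1-t^2}
\end{equation}
holds for one value $t=t_0$, then it holds for $|t|\le|t_0|$. If it holds for $t=\Li$, the expression \eqref{eq:id} is nonnegative.
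\end{lemma}

\begin{proof}
Write $Zu=|u|^{-1}u\,(X_0+iY_0)$ with real $X_0=Z|u|$ and $Y_0$. Then
\begin{equation}\label{eq:ZF}
ZF(u)=\vf\,|u|^{-1}u\,\big((1+h)X_0+iY_0\big),
\end{equation}
and the left-hand side of \eqref{eq:id} equals
$$
\vf\big[(1+h)\la PX_0,X_0\ra+\la PY_0,Y_0\ra+\la((2+h)J-hS)X_0,Y_0\ra\big].
$$
Now use $X=\sqrt\vf\,(1+h/2)X_0$ and $Y=\sqrt\vf\,Y_0$. The function $t\mapsto\|tS+J\|$ is convex, and transposition shows that it is even. It is therefore nondecreasing in $|t|$, which gives the second assertion. The last one follows from the Cauchy inequality.
\end{proof}

We record a consequence of \eqref{eq:ZF}:
\begin{equation}\label{eq:two}
\min(1,1+h)\,\vf|Zu|^2\le\Re\la Zu,ZF(u)\ra\le\max(1,1+h)\,\vf|Zu|^2 .
\end{equation}

\subsection{A lemma concerning harmonic functions}\label{subsec:harm}

Let $D\subset\R^n$, $n\ge2$, be the half-space $x_n>0$ or a bounded domain with smooth boundary. Let $d$ be the distance from $\partial D$. Fix a layer $D_0=\{x\in D: d(x)<d_0\}$ on whose closure $d$ is smooth, and put $\nu=\nabla d$. In the half-space, smooth coefficients are assumed bounded together with their derivatives.

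For $u\in C_0^\infty(\partial D)$ let $U$ be its Poisson integral. In the half-space $U=O(|x|^{1-n})$ and $\nabla U=O(|x|^{-n})$. For regular $\vf$ this justifies the integrations by parts which follow.

\begin{lemma}\label{le:harm}
Let $\vf$ be regular and let $B$ be a smooth complex vector field on $\overline D$ which vanishes for $d\ge d_0$. If $\Li\le\Lambda_0<1$, then
$$
\Big|\Re\int_D\overline{F(U)}\,B\cdot\nabla U\,dx\Big|\le C\int_{\partial D}\Phi(|u|)\,d\sigma ,
$$
where $C$ depends only on $D$, $d_0$, $B$ and $\Lambda_0$. If $B$ is real, this holds for all regular $\vf$, with $C$ independent of $\vf$.
\end{lemma}

\begin{proof}
Put $f=\Phi(|U|)\in C^2(\overline D)$ and $g=\overline{F(U)}\nabla U$. Then $\nabla f=\Re g$ and $\Delta f=\Re\la\nabla U,\nabla F(U)\ra\ge0$. Let $w=1-e^{-x_n}$ in the half-space. In a bounded domain let $-\Delta w=1$, with $w=0$ on $\partial D$. Green's formula gives
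\begin{equation}\label{eq:green}
\int_D(w\Delta f-f\Delta w)\,dx=\int_{\partial D}f\,\partial_\nu w\,d\sigma .
\end{equation}
The functions $w/d$ and $-\Delta w$ are positive in $D$ and bounded away from zero in $D_0$. Hence
\begin{equation}\label{eq:HS}
\int_{D_0}(d\,\Delta f+f)\,dx\le C\int_{\partial D}f\,d\sigma .
\end{equation}
For real $B$ it remains to integrate $B\cdot\nabla f$ by parts.

In the general case let $k=(1+\Lambda_0)/(1-\Lambda_0)$, so that $k^{-1}\le1+h\le k$. From \eqref{eq:two}, \eqref{eq:ZF} and $(s^2\vf)'=(2+h)s\vf$ we get
$$
\vf|\nabla U|^2\le k\Delta f,\qquad|\nabla F(U)|\le k\vf|\nabla U|,\qquad\vf|U|^2\le(k+1)f .
$$
The second derivatives of $U$ cancel both in $\dive g$ and in $\partial_jg_l-\partial_lg_j$. Therefore
\begin{equation}\label{eq:divcurl}
|g|+|\dive g|+|\partial_jg_l-\partial_lg_j|\le C(\Delta f+f).
\end{equation}
Set $m_{jl}=(B\cdot\nu)\delta_{jl}+\nu_jB_l-B_j\nu_l$. Then $\sum_jm_{jl}\,\partial_jd=B_l$. As $d=0$ on $\partial D$,
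$$
\int_DB\cdot g\,dx=-\int_{D_0}d\sum_{j,l}\partial_j(m_{jl}g_l)\,dx .
$$
Moreover,
$$
\sum_{j,l}m_{jl}\partial_jg_l=(B\cdot\nu)\dive g+\sum_{j,l}\nu_jB_l(\partial_jg_l-\partial_lg_j).
$$
The result follows from \eqref{eq:divcurl} and \eqref{eq:HS}.
\end{proof}

\section{Three lemmas on matrices}\label{sec:mat}

The first lemma will be used to choose a Gaussian test function.

\begin{lemma}\label{le:inf}
For real $r\times N$ matrices $V,H$ we have
$$
\inf_M\tr(V^tVM+H^tHM^{-1})\le2\|VH^t\|_1 ,
$$
where $M$ runs over the positive definite symmetric matrices.
\end{lemma}

\begin{proof}
For $\delta>0$ put $B=V^tV+\delta I$, $C=H^tH+\delta I$, $Q=(B^{1/2}CB^{1/2})^{1/2}$ and $M=B^{-1/2}QB^{-1/2}$. Then $\tr(BM)=\tr(CM^{-1})=\tr Q$, so the infimum is at most $2\tr Q$. As $\delta\to0$, $\tr Q$ tends to $\|H(V^tV)^{1/2}\|_1$. The matrices $H(V^tV)^{1/2}$ and $HV^t$ have the same nonzero singular values.
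\end{proof}

The second lemma shows that a solution of \eqref{eq:J2} at one point can almost be continued to a neighbourhood, even if equality holds.

\begin{lemma}\label{le:sel}
Let $S(x)$ be smooth and symmetric, with $\|\gamma S(x)\|\le\mu$ near $x_0$. Let $J_0$ be antisymmetric, with $\|\gamma S(x_0)+J_0\|\le\mu$, and let $0<t<1$. Then near $x_0$ there is a smooth antisymmetric $J(x)$ such that $J(x_0)=tJ_0$ and $\|\gamma S(x)+J(x)\|\le\mu$.
\end{lemma}

\begin{proof}
If $\gamma S(x_0)v=\pm\mu v$, then $|(\gamma S(x_0)+J_0)v|^2=\mu^2|v|^2+|J_0v|^2$, and so $J_0v=0$. Choose $\mu'\in(0,\mu)$ larger than the moduli of all the other eigenvalues of $\gamma S(x_0)$. The spectral projector $\Pi(x)$ of $\gamma S(x)$ for the interval $(-\mu',\mu')$ is smooth near $x_0$, and $J_0=\Pi(x_0)J_0\Pi(x_0)$. Put $J=t\Pi J_0\Pi$. Then
$$
\gamma S+J=\Pi(\gamma S+tJ_0)\Pi+(I-\Pi)\gamma S
$$
is an orthogonal sum of two blocks. The second has norm at most $\mu$. At $x_0$ the norm of the first is at most $(1-t)\mu'+t\mu<\mu$, so it is less than $\mu$ near $x_0$.
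\end{proof}

The third lemma is the only place where (H) is used. We need Parrott's theorem \cite{Pa}: if three blocks of a $2\times2$ block matrix are given, the fourth can be chosen so that the norm of the matrix is the larger of the norms of the given row and the given column.

\begin{lemma}\label{le:dual}
Assume {\rm(H)} and fix $x\in\Om$. If
\begin{equation}\label{eq:theta}
|\beta(x)\cdot\nabla\theta(x)+\gamma\,S(x):G_\theta|\le\mu\|G_\theta\|_1\qquad\text{for all }\theta\in\Theta_x,
\end{equation}
then some real antisymmetric $J$ satisfies \eqref{eq:J1} and \eqref{eq:J2} at $x$.
\end{lemma}

\begin{proof}
By \eqref{eq:theta}, the linear functional inside the modulus depends only on $G_\theta$. By the Hahn--Banach theorem it equals $R:G_\theta$ for some real matrix $R$ with $\|R\|\le\mu$. Let $\Pi$ be the orthogonal projector of $\R^r$ onto the range of $V$, and let $W=\Pi(R-\gamma S)$. Since $\Pi G_\theta=G_\theta$ by \eqref{eq:G},
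\begin{equation}\label{eq:W}
\beta\cdot\nabla\theta=W:G_\theta,\qquad\theta\in\Theta_x .
\end{equation}
If $\nabla\theta(x)=0$ and $Q$ is the Hessian of $\theta$ at $x$, then $G_\theta=VQV^t$. Every symmetric $G$ with $\Pi G\Pi=G$ arises in this way. Hence $W\Pi=\Pi W\Pi$ is antisymmetric.

It is enough to find an antisymmetric $J$ with $\Pi J=W$ and $\|\gamma S+J\|\le\mu$. Indeed, for $\xi\in\ker V$ and $\theta(y)=\xi\cdot y$, formula \eqref{eq:W} then gives
$$
\beta\cdot\xi=J:G_\theta=\frac12\sum J_{jk}[Z_j,Z_k]\cdot\xi,
$$
which is \eqref{eq:J1}.

If $\Pi=I$, take $J=W$. If $\Pi=0$, then $S=0$ and we take $J=0$. In the remaining case $S=sI$. For a unit vector $v$ in the range of $\Pi$ we have $R^tv=\gamma sv+W^tv$ and $\la W^tv,v\ra=0$. Since $W^t$ vanishes on $\ker\Pi$, it follows that $\|W\|^2\le\mu^2-\gamma^2s^2$. With respect to the splitting defined by $\Pi$, consider
$$
\begin{pmatrix}W_1&W_2\\-W_2^t&*\end{pmatrix},
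$$
where $(W_1\ W_2)$ is the first row of $W$ and $W_1^t=-W_1$. The given row and the given column both have norm $\|W\|$. Complete the matrix by Parrott's theorem and let $J$ be the antisymmetric part of its real part. Then $\Pi J=W$ and $\|J\|\le\|W\|$, whence $\|\gamma sI+J\|^2=\gamma^2s^2+\|J\|^2\le\mu^2$.
\end{proof}

\section{The complex oblique derivative}\label{sec:obl}

Let $D$ be as in Section \ref{subsec:harm} and let $\lambda=\lambda_\nu\nu+\lambda'$, $\lambda'\cdot\nu=0$, be a smooth complex vector field on $\partial D$. The operator $\lambda\cdot\nabla$ is $L^\Phi$-quasi-dissipative if
\begin{equation}\label{eq:oblq}
\Re\int_{\partial D}\la\lambda\cdot\nabla U,u\ra\,\vf(|u|)\,d\sigma\le\omega\int_{\partial D}\vf(|u|)|u|^2d\sigma
\end{equation}
for some $\omega$ and all $u\in C_0^\infty(\partial D)$.

\begin{theorem}\label{th:oblique}
The operator $\lambda\cdot\nabla$ is $L^\Phi$-quasi-dissipative if, and only if, \eqref{eq:obl} holds at every point of $\partial D$. If \eqref{eq:obl} holds, $D$ is the half-space and $\lambda$ is constant, then one can take $\omega=0$.
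\end{theorem}

\begin{proof}
\textit{Sufficiency.} Extend $\lambda_\nu$ and $\lambda'$ to $D_0$ as constants along the normals. Let $\zeta\ge0$ be a smooth function of $d$, equal to $1$ near $d=0$ and to $0$ for $d\geq d_0/2$. Define $\A=\{a_{jk}\}$ and $B$ by
$$
a_{jk}=\zeta\,(\lambda_\nu\delta_{jk}+\nu_j\lambda_k'-\lambda_j'\nu_k),\qquad B_k=\sum_j\partial_ja_{jk}.
$$
On the boundary $\nu\cdot\A\nabla U=\lambda\cdot\nabla U$. In $D$ we have $\dive(\A\nabla U)=B\cdot\nabla U$, because $U$ is harmonic. Put $F_\eta(z)=\vf_\eta(|z|)z$. The divergence theorem gives
\begin{equation}\label{eq:gauss}
\begin{split}
\int_{\partial D}\la\lambda\cdot\nabla U,F_\eta(u)\ra\,d\sigma
={}&-\int_D\la\A\nabla U,\nabla F_\eta(U)\ra\,dx\\
&-\int_D\overline{F_\eta(U)}\,B\cdot\nabla U\,dx .
\end{split}
\end{equation}
In the notation of Lemma \ref{le:id}, $\alpha=\zeta\Re\lambda_\nu$, $S=\zeta(\Im\lambda_\nu)I$ and $\|J\|=\zeta|\Im\lambda'|$. Thus
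$$
\|tS+J\|^2=\zeta^2\big(t^2(\Im\lambda_\nu)^2+|\Im\lambda'|^2\big),
$$
and \eqref{eq:obl} yields $\alpha\ge0$ and \eqref{eq:cone} for $t=\Li$. The first term on the right of \eqref{eq:gauss} therefore has nonpositive real part.

Lemma \ref{le:harm} bounds the real part of the second term by $C\int\vf_\eta(|u|)|u|^2d\sigma$, with $C$ independent of $\eta$. This includes the case $\Li=1$, where \eqref{eq:obl} forces $\lambda$, and hence $B$, to be real. Letting $\eta\to0$ we get \eqref{eq:oblq}. For constant $\lambda$ in the half-space we take $\zeta=1$ throughout, so that $B=0$ and $\omega=0$.

\textit{Necessity.} Fix $s>0$, $x_0\in\partial D$ and a unit tangent vector $\xi$ at $x_0$. Let $\theta(x)=\xi\cdot x$ and let $\nabla'$ be the tangential gradient. Choose a bounded neighbourhood $\mathcal O\subset\partial D$ of $x_0$ in which $\nabla'\theta\ne0$. Take real functions $\psi\in C_0^\infty(\mathcal O)$ and $\chi\in C_0^\infty(\partial D)$, with $\chi=1$ on $\mathcal O$. For $z_1,z_2\in\C$ and $\delta,\tau>0$ put
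$$
u=s\chi+\delta\psi\,w(\tau\theta),\qquad w(t)=z_1e^{it}+z_2e^{-it}.
$$

The map $\mathcal Nu=-\partial_\nu U$ satisfies
$$
\mathcal N(\psi e^{\pm i\tau\theta})=\tau|\nabla'\theta|\,\psi e^{\pm i\tau\theta}+O(1),\qquad\tau\to\infty,
$$
uniformly on $\partial D$. In the half-space this is clear, since $\mathcal N$ is the Fourier multiplier $|\xi|$, a Lipschitz function. In a bounded domain it holds because $\mathcal N$ is a classical pseudodifferential operator of order one with principal symbol $|\xi|$ \cite[Chapter 7, \S11]{Ta}. With $\sigma_\pm=\lambda_\nu|\nabla'\theta|\mp i\lambda'\cdot\nabla'\theta$ we obtain
$$
\lambda\cdot\nabla U=-\tau\delta\psi\,\big(\sigma_+z_1e^{i\tau\theta}+\sigma_-z_2e^{-i\tau\theta}\big)+O(1).
$$

Divide \eqref{eq:oblq} by $\tau\delta$ and let $\tau\to\infty$. By the Riemann--Lebesgue lemma, the continuous periodic dependence on $\tau\theta$ is replaced by its mean. We find
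$$
\Re\int_{\mathcal O}\int_0^{2\pi}\psi\,\big\la\sigma_+z_1e^{it}+\sigma_-z_2e^{-it},F(s+\delta\psi w(t))\big\ra\,dt\,d\sigma\ge0 .
$$
As $z\to0$,
$$
F(s+z)=F(s)+\tfrac12\vf(s)(2+h(s))\,(z-\Lambda(s)\overline z)+o(|z|).
$$
The term $F(s)$ disappears on integration in $t$. Dividing by $\delta$ and letting $\delta\to0$, we get
$$
\int_{\mathcal O}\psi^2\Re\big[\sigma_+|z_1|^2+\sigma_-|z_2|^2-\Lambda(s)(\sigma_++\sigma_-)z_1z_2\big]d\sigma\ge0 .
$$
Since $\psi$ is arbitrary, the real part of the bracket is nonnegative at $x_0$ for all $z_1,z_2$. At that point $\Re\sigma_\pm=\Re\lambda_\nu\pm\Im\lambda'\cdot\xi$ and $\sigma_++\sigma_-=2\lambda_\nu$. Hence $\Re\lambda_\nu\ge0$ and
$$
\Lambda^2(s)|\lambda_\nu|^2\le(\Re\lambda_\nu)^2-(\Im\lambda'\cdot\xi)^2 .
$$
As $s$ and $\xi$ are arbitrary, this is \eqref{eq:obl}.
\end{proof}

The case needed in the next section is $D=\R^{N+1}_+$, $\lambda_\nu=\ep$, $\lambda'=iv$.

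\begin{corollary}\label{co:absorb}
Let $v$ be a smooth real vector field with compact support in $\R^N$ and $|v|\le\ep\mu$. Then $iv\cdot\nabla-\ep\sqrt{-\Delta}$ is $L^p$-quasi-dissipative.
\end{corollary}

\begin{example}
Consider an elastic half-plane with Kolosov constant $\varkappa>1$. By the Kolosov--Muskhelishvili formulas \cite{Mu}, the map from the boundary displacement $u_1+iu_2$ to the traction is a positive multiple of the Fourier multiplier $(\varkappa+1)|\xi|-(\varkappa-1)\xi$. The negative of this map is an oblique derivative with $|\Im\lambda'|/\lambda_\nu=(\varkappa-1)/(\varkappa+1)$. It is $L^\Phi$-dissipative if and only if $\Li\le2\sqrt\varkappa/(\varkappa+1)$.
\end{example}

\section{A necessary and sufficient condition}\label{sec:main}

We return to the operator \eqref{eq:E}. Suppose that in some open set
\begin{equation}\label{eq:split}
\beta=\frac12\sum J_{jk}[Z_j,Z_k]+\sum\widetilde c_jZ_j+v,
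\end{equation}
where $J$ is antisymmetric and $J$, $\widetilde c$, $v$ are real and smooth. We have $\dive(fZ_j)=Z_jf+f\dive Z_j$ and $2\sum J_{jk}Z_jZ_k=\sum J_{jk}[Z_j,Z_k]$. Therefore $E=E_0+iv\cdot\nabla$, where
\begin{equation}\label{eq:E0}
\begin{gathered}
E_0u=\sum_{j,k}\dive\big(a_{jk}(Z_ku)Z_j\big)+ic\cdot Zu+q\cdot\nabla u+au,\\
\{a_{jk}\}=I+i(S+J),
\end{gathered}
\end{equation}
with real smooth vectors $c$ and $q$.

\begin{lemma}\label{le:E0}
Let $E_0$ be defined near a compact set $K$, and let $\|\Li S+J\|\le\sqrt{1-\Li^2}$ on $K$. Then $E_0$ is $L^\Phi$-quasi-dissipative on $C_0^\infty(K)$, with $\omega$ independent of $\vf$.
\end{lemma}

\begin{proof}
By Section \ref{subsec:reg} and Lemma \ref{le:id} we may suppose $\vf$ regular. Put $\Gamma=\Lambda S+J$. Integration by parts and \eqref{eq:id} give
\begin{equation}\label{eq:form}
\begin{split}
-\Re\int\la E_0u,F(u)\ra\,dx
={}&\int\big[(1-\Lambda^2)|X|^2+|Y|^2+2\la\Gamma X,Y\ra+\ro\,c\cdot Y\big]dx\\
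&+\int(\Phi\dive q-\ro^2\Re a)\,dx .
\end{split}
\end{equation}
Since $\|\Gamma\|^2\le1-\Lambda^2$, the expression in square brackets is at least
$$
|Y+\Gamma X|^2+\ro\,c\cdot(Y+\Gamma X)-\ro\,c\cdot\Gamma X\ge-\tfrac14|c|^2\ro^2-c\cdot\Gamma(\ro X).
$$
From $(\Phi-s^2\vf/2)'=-hs\vf/2$ we obtain
$$
\Gamma(\ro X)=S\,Z(\Phi-\ro^2/2)+J\,Z(\ro^2/2).
$$
After one more integration by parts all the remaining terms are bounded by $C\int\ro^2dx$, because $0\le\Phi\le\ro^2$.
\end{proof}

\begin{theorem}\label{th:main}
Let $1<p<\infty$ and let the operator \eqref{eq:E} satisfy {\rm(H)}. The following statements are equivalent.
\begin{enumerate}
\item[\rm(i)] $E$ is almost $L^p$-quasi-dissipative in $\Om$.
\item[\rm(ii)] Inequality \eqref{eq:theta} holds for every $x\in\Om$.
\item[\rm(iii)] For every $x\in\Om$ there is a real antisymmetric matrix $J$ satisfying \eqref{eq:J1} and \eqref{eq:J2} at $x$.
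\end{enumerate}
\end{theorem}

\begin{proof}
Lemma \ref{le:dual} shows that (ii) implies (iii).

\textit{Sufficiency of} (iii). Fix $K$ and $\ep$. Taking the symmetric part in \eqref{eq:J2}, we see that $\|\gamma S\|\le\mu$ in $\Om$. At a point $x_0\in K$ we have \eqref{eq:split} with $v=0$ and a matrix $J_0$ satisfying \eqref{eq:J2}. Keep $\widetilde c$ constant and replace $J_0$ by the matrix function of Lemma \ref{le:sel}, with $t$ close to $1$. In a small neighbourhood of $x_0$ this gives a smooth decomposition \eqref{eq:split} with
\begin{equation}\label{eq:bounds}
\|\gamma S+J\|\le\mu,\qquad|v|\le\ep\mu .
\end{equation}
Conditions \eqref{eq:split} and \eqref{eq:bounds} are preserved by convex combinations of triples $(J,\widetilde c,v)$. A partition of unity therefore yields such a decomposition in a neighbourhood of $K$. Multiply $v$ by a cut-off function with values in $[0,1]$ which equals $1$ near $K$. On $C_0^\infty(K)$ we then have
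$$
E-\ep\sqrt{-\Delta}=E_0+\big(iv\cdot\nabla-\ep\sqrt{-\Delta}\big),
$$
and \eqref{eq:almost} follows from Lemma \ref{le:E0} and Corollary \ref{co:absorb}.

\textit{Necessity of} (ii). Let $\theta$ be real and smooth, and let $\ro\ge0$ be a function all of whose positive powers belong to $C_0^\infty(\Om)$. Both $u=\ro^{2/p}e^{i\tau\theta}$ and $|u|^{p-2}u$ are smooth, and $X=Z\ro$, $Y=\tau\ro Z\theta$. Use \eqref{eq:split} with $J=0$, $\widetilde c=0$, $v=\beta$. The computation leading to \eqref{eq:form} gives
\begin{equation}\label{eq:test}
\begin{split}
-\Re\int\la Eu,u\ra|u|^{p-2}dx=\int\big[&\mu^2|Z\ro|^2+\tau^2\ro^2|Z\theta|^2-2\gamma\tau\ro\la SZ\ro,Z\theta\ra\\
&+\tau\ro^2(\beta\cdot\nabla\theta+c\cdot Z\theta)+O(\ro^2)\big]dx .
\end{split}
\end{equation}

Take the given point as the origin and let $\theta\in\Theta_0$. For a positive definite symmetric $M$ and $\ell>0$ put
$$
\ro(x)=\ro_0(\sqrt\tau\,x),\qquad\ro_0(y)=\zeta(y/\ell)\,e^{-\la My,y\ra/2},
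$$
where $\zeta(y)=\exp(-|y|^2/(1-|y|^2))$ for $|y|<1$ and $\zeta(y)=0$ otherwise. For large $\tau$ the supports lie in a fixed compact subset of $\Om$. In the variable $y=\sqrt\tau\,x$ we have, uniformly for $|y|\le\ell$,
$$
\tau^{-1/2}Z\ro\to V\nabla\ro_0,\qquad\tau^{1/2}Z\theta\to Hy\qquad(\tau\to\infty).
$$
Moreover, by \eqref{eq:G} and an integration by parts,
$$
-2\int\ro_0\la S(0)V\nabla\ro_0,Hy\ra\,dy=(S(0):G_\theta)\int\ro_0^2\,dy .
$$
Put $m=\beta(0)\cdot\nabla\theta(0)+\gamma\,S(0):G_\theta$. Then \eqref{eq:test}, multiplied by $\tau^{N/2-1}$, tends to
\begin{equation}\label{eq:limit}
\int\big(\mu^2|V\nabla\ro_0|^2+|Hy|^2\ro_0^2+m\ro_0^2\big)dy .
\end{equation}

The other terms of \eqref{eq:almost} satisfy $\int|u|^pdx=O(\tau^{-N/2})$ and
$$
\Big|\int\la\sqrt{-\Delta}\,u,u\ra|u|^{p-2}dx\Big|\le\|\nabla u\|_{L^2}\,\big\||u|^{p-1}\big\|_{L^2}\le C\tau^{1-N/2},
$$
where $C$ does not depend on $\tau$ or $\ep$. So \eqref{eq:limit} is at least $-C\ep$ for every $\ep>0$, that is, it is nonnegative.

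Now let $\ell\to\infty$. The probability density proportional to $e^{-\la My,y\ra}$ has covariance $M^{-1}/2$, and we obtain
\begin{equation}\label{eq:gaussian}
\tfrac12\tr\big(\mu^2V^tVM+H^tHM^{-1}\big)+m\ge0 .
\end{equation}
Lemma \ref{le:inf}, applied to $\mu V$ and $H$, gives $\mu\|G_\theta\|_1+m\ge0$. Replacing $\theta$ by $-\theta$ completes the proof of \eqref{eq:theta}.
\end{proof}

\begin{remark}
By Lemma \ref{le:id}, condition (iii) depends on $p$ only through $|1-2/p|$. Hence (i) holds for $p$ and $p'$ simultaneously. The proof of sufficiency, with Theorem \ref{th:oblique} in place of Corollary \ref{co:absorb}, also gives the functional version of \eqref{eq:almost} for every $\vf$ with $\Li\le|1-2/p|$.
\end{remark}

\begin{remark}\label{re:rank}
Let \eqref{eq:general} have smooth coefficients, and let $P$ and $S_0$ be the symmetric parts of $\Re\A$ and $\Im\A$. Suppose that \eqref{eq:almost} holds. Repeating the derivation of \eqref{eq:gaussian} with $Z_j=\partial_j$, $\theta=t\la Mx,x\ra/2$ and the general form of \eqref{eq:id}, we get
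$$
(\mu^2+t^2)\tr(PM)+2\gamma t\tr(S_0M)\ge0
$$
for all real $t$. Letting $M\to\xi\xi^t$ gives \eqref{eq:CM}, so this condition remains necessary.

If \eqref{eq:CM} holds and $p\ne2$, then $S_0$ vanishes on $\ker P$. If moreover $P$ has constant rank $r$, then locally $P=V^tV$ and $S_0=V^tSV$, with smooth $S$ and a smooth $r\times N$ matrix $V$ of rank $r$. Thus $E$ locally has the form \eqref{eq:E} with independent $Z_j$, and Theorem \ref{th:main} applies. Note that the rank of $P$ is always locally constant on a dense open set.
\end{remark}

\begin{corollary}\label{co:sos}
For arbitrary smooth real vector fields $Z_j$, the operator $\sum Z_j^2+b\cdot\nabla+a$ is almost $L^p$-quasi-dissipative if, and only if, \eqref{eq:levi} holds for all $x\in\Om$, $\xi\in\R^N$.
\end{corollary}

\begin{proof}
The vectors $\frac12\sum J_{jk}[Z_j,Z_k]+\sum c_jZ_j$, with $J$ antisymmetric, $\|J\|\le\mu$ and $c\in\R^r$, form a closed convex symmetric set. Its support function equals $\frac\mu2\|\{[Z_j,Z_k]\cdot\xi\}\|_1$ for $\xi\in\ker V$ and is infinite elsewhere. So (iii) is equivalent to \eqref{eq:levi}.
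\end{proof}

In the next two results the operator $\sqrt{-\Delta}$ does not appear.

\begin{corollary}\label{co:garding}
Assume {\rm(H)}, and let the space spanned by all $Z_j(x)$ and $[Z_j,Z_k](x)$ have constant dimension. The following statements are equivalent.
\begin{enumerate}
\item[\rm(a)] For each compact $K\subset\Om$ there are $\kappa>0$ and $\omega$ such that, for $u\in C_0^\infty(K)$,
$$
\Re\int\la Eu,u\ra|u|^{p-2}dx\le-\kappa\int|u|^{p-2}|Zu|^2dx+\omega\int|u|^pdx .
$$
\item[\rm(b)] Condition {\rm(iii)} holds with strict inequality in \eqref{eq:J2}.
\item[\rm(c)] $E$ has the form \eqref{eq:E0} in $\Om$, with real smooth $c,q$ and a smooth matrix $\{a_{jk}\}$ which is $p$-elliptic at each point, i.e.\ $\|\gamma S+J\|<\mu$.
\end{enumerate}
\end{corollary}

\begin{proof}
Let $\Delta_Z=\sum Z_j^2$ and $\mathcal I=\int|u|^{p-2}|Zu|^2dx$. Integrate by parts, apply \eqref{eq:two} to $\vf_\eta$, and let $\eta\to0$, using monotone convergence if $p<2$. For $u\in C_0^\infty(K)$ this gives
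\begin{equation}\label{eq:DZ}
\frac{\mathcal I}{p'}-C\|u\|_{L^p}^p\le-\Re\int\la\Delta_Zu,u\ra|u|^{p-2}dx\le p\,\mathcal I+C\|u\|_{L^p}^p .
\end{equation}
For $0<\delta<1$ the operator $E_\delta=(1-\delta)^{-1}(E-\delta\Delta_Z)$ has the form \eqref{eq:E}, with $S$, $b$, $a$ divided by $1-\delta$.

If (a) holds, then by \eqref{eq:DZ} $E_\delta$ is quasi-dissipative in the interior of $K$ for small $\delta$. Theorem \ref{th:main} gives there solutions of \eqref{eq:J1} with $\|\gamma S+J\|\le(1-\delta)\mu$. This proves (b).

Assume (b). The linear map $(J,c)\mapsto\frac12\sum J_{jk}[Z_j,Z_k](x)+\sum c_jZ_j(x)$ has constant rank and its range contains $\beta(x)$. Hence each preimage of $\beta(x_0)$ extends to a smooth preimage of $\beta(x)$ near $x_0$, and the strict inequality persists. A partition of unity gives \eqref{eq:split} in $\Om$ with $v=0$, and (c) follows.

If (c) holds, then $\|\gamma S+J\|\le(1-\delta)\mu$ on $K$ for some $\delta$. By Lemma \ref{le:E0}, $E_\delta$ is quasi-dissipative on $C_0^\infty(K)$. Now (a) follows from \eqref{eq:DZ}.
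\end{proof}

\begin{corollary}\label{co:group}
Let $Z_1,\dots,Z_r$ be left invariant fields forming a basis of the first layer of a stratified Lie group. Let $\{a_{jk}\}=I+i(S+J^0)$ be constant, with $S$ real symmetric and $J^0$ real antisymmetric. The operator $\sum a_{jk}Z_jZ_k$ is $L^p$-dissipative if, and only if, there is a real antisymmetric $J$ such that
$$
\|\gamma S+J\|\le\mu,\qquad\sum(J_{jk}-J_{jk}^0)[Z_j,Z_k]=0 .
$$
In particular, if the commutators $[Z_j,Z_k]$, $j<k$, are linearly independent, then \eqref{eq:pell} is necessary and sufficient.
\end{corollary}

\begin{proof}
We use exponential coordinates, in which $\dive Z_j=0$. If $J$ exists, we may replace $J^0$ by $J$ without changing the operator. Dissipativity then follows by integrating \eqref{eq:id} for $\vf_\eta$. Conversely, apply Theorem \ref{th:main} with $\beta=\frac12\sum J^0_{jk}[Z_j,Z_k]$. The vector in \eqref{eq:J1} lies in both the first and the second layer, so it is zero.
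\end{proof}

We conclude with three examples.

\begin{example}
On the three-dimensional Heisenberg group let $S$ have eigenvalues $s_1,s_2$ and let $J^0_{12}=g$. The operator of Corollary \ref{co:group} is $L^p$-dissipative if and only if
$$
\sqrt{(p-2)^2(s_1+s_2)^2+4p^2g^2}+|p-2|\,|s_1-s_2|\le4\sqrt{p-1}.
$$
For the same matrix in the Euclidean plane, $g$ plays no role.
\end{example}

\begin{example}
Consider the Heisenberg group of dimension $2n+1$, with $[Z_{n+j},Z_j]=T$, and the Folland--Stein operator $E=\sum Z_j^2-i\alpha T$, $\alpha\in\R$. The least norm of a matrix $J$ satisfying \eqref{eq:J1} is $|\alpha|/n$. Thus $E$ is $L^p$-dissipative if and only if $|\alpha|\le2n\sqrt{p-1}/p$. The value $\alpha=n-2q$ corresponds to the Kohn Laplacian acting on the coefficients of $(0,q)$-forms \cite{FS}. In that case the exact range is
$$
\Big|1-\frac2p\Big|\le\frac{2\sqrt{q(n-q)}}n .
$$
\end{example}

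\begin{example}\label{ex:loss}
Let $E=\partial_1^2+(x_1^2\partial_2)^2+ikx_1\partial_2$ in $\R^2$, with $k$ real. By Corollary \ref{co:sos}, $E$ is almost $L^p$-quasi-dissipative for all $p$ and $k$. In \eqref{eq:test} take $\theta=x_2$ and $\ro=f(\tau^{1/3}x_1)f(x_2)$, where $f\ge0$ has smooth positive powers, support in $[-2,-1]$ and $\int f^2dt=1$. Then
$$
-\|u\|_{L^p}^{-p}\Re\int\la Eu,u\ra|u|^{p-2}dx
=\tau^{2/3}\int\big(\mu^2f'^2+(t^4+kt)f^2\big)dt+O(1).
$$
For large $k$ this tends to $-\infty$ as $\tau\to\infty$. Hence one cannot take $\ep=0$ in Theorem \ref{th:main}.
\end{example}

\end{document}
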